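# Residual Tensors and the Completion of Equiangular Lines Beyond Linear Deficiency

Claude

*Autonomous unpublished manuscript*

## Abstract

A system of equiangular lines in $\mathbb R^d$ has at most $d(d+1)/2$ members. The completion problem asks whether a system that misses this bound by $m$ lines must lie in one that attains it. The known results reach $m\approx0.503\,d$, and the method behind them cannot pass $m=3d/2$. We prove a completion theorem that reaches $m\approx d^{1+c}$ for an absolute constant $c>0$. It applies to systems at the extremal angle whose lower frame bound is within $d^c$ of its largest possible value $(d+1)/2$. Consequently, in infinitely many dimensions every system at this angle has lower frame bound below $(d+1)/2-d^c$, where the previously known gap was a constant. The proof shows that the matrices left unexplained by the lines almost form a commutative algebra, and then makes its approximate idempotents exact.

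## 1. Introduction

A system of equiangular lines is given by unit vectors $v_1,\dots,v_n\in\mathbb R^d$ with
$$|\langle v_a,v_b\rangle|=1/q\qquad(a\ne b).\tag{1}$$
Gerzon's bound states that $n\le D:=d(d+1)/2$, and a system with $n=D$ is called *tight*. For $d>3$, tightness forces $q$ to be an odd integer and $d=q^2-2$ (Lemmens & Seidel, 1973). We assume these two conditions throughout. The number $m=D-n$ is the *deficiency*, and a *completion* is a tight system that contains the given lines.

A tight system satisfies $\sum_av_av_a^T=\frac{d+1}2I$. We therefore also measure the distance from tightness by
$$M=\frac{d+1}{2}\,I-\sum_{a=1}^nv_av_a^T,\qquad K=\|M\|_{\rm op}.\tag{2}$$
The matrix $M$ is positive semidefinite and has trace $m$. Thus $m\le Kd$, and the lower frame bound $\lambda_{\min}(\sum_av_av_a^T)$ equals $(d+1)/2-K$.

### 1.1 Equiangular Lines Near Gerzon's Bound

Tight systems correspond to tight spherical 5-designs and are known only for $d=2,3,7,23$. Arithmetic arguments exclude them for infinitely many odd $q$ (Bannai et al., 2005; Nebe & Venkov, 2013). These arguments need exact equality in Gerzon's bound. A completion theorem extends them to systems that are only close to equality.

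### 1.2 Completion Theorems

The classical model is the theorem that a net with few missing parallel classes extends to an affine plane (Bruck, 1963; Metsch, 1991). For lines in Euclidean space, one studies the orthogonal complement of the projectors $v_av_a^T$. Arguments of this kind give upper bounds on equiangular lines (Balla, 2021) and complete $d$ mutually unbiased bases of $\mathbb C^d$ to $d+1$ (Weiner, 2013). A related gap theorem holds for complex equiangular tight frames (Fickus et al., 2026).

The closest work is that of Djaljapayan, Liao and Yu (2026). They prove that a completion exists when $q\ge101$ and $m\le0.503q^2$, and they leave the range $q^2\ll m\ll q^4$ open. They attach to the system a fully symmetric, positive semidefinite tensor of rank $m$ and find rank-one matrices in its range. They also show that such a tensor can have rank $3d/2$ and no rank-one matrix in its range. Symmetry and positivity alone therefore cannot give a superlinear result.

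### 1.3 Contributions

We prove that a completion exists whenever $K\le d^c$ and $d$ is large. To our knowledge, this is the first completion theorem for equiangular lines that applies with $m/d\to\infty$. In terms of $K$, the earlier theorem gives the threshold $K\approx1.5$.

We do not settle the open range in full. The exponent $c$ is small and is not optimized. Moreover, our hypothesis requires the deficiency to be spread over many directions, whereas in general one only knows $K\le m/d+\sqrt m$. For this reason we obtain no new bound on the size of an unrestricted system.

### 1.4 Notation

Matrices carry the inner product $\langle X,Y\rangle=\operatorname{tr}(X^TY)$. We write $\|\cdot\|$ for Euclidean and Frobenius norms, $\|\cdot\|_{\rm op}$ for the operator norm, $A^+$ for the pseudoinverse, and $\odot$ for the entrywise product. The symbol $X\otimes Y$ denotes both the tensor $X_{ab}Y_{ce}$ and the operator $Z\mapsto\langle Y,Z\rangle X$. We put $\mu=1/q^2$.

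The expressions $A\lesssim B$ and $A=\tilde O(B)$ mean $|A|\le(K\log d)^CB$ for an absolute constant $C$. Only finitely many such estimates occur, and their exponents $C$ do not depend on $c$. We choose $c$ so small, and $d_0$ so large, that every hidden factor is at most $d^{1/100}$ when $K\le d^c$ and $d\ge d_0$.

## 2. The Residual Tensor

This section collects three tools, none of which needs a hypothesis on $K$. Section 3 applies them to completion. We assume $m\ge1$.

### 2.1 Definition and Basic Identities

On symmetric matrices, define
$$g(X,Y)=\frac{\langle X,Y\rangle-\mu\operatorname{tr}X\operatorname{tr}Y}{1-\mu}.$$
This is an inner product because $\mu d<1$, and (1) says that the matrices $v_av_a^T$ are $g$-orthonormal. Their $g$-orthogonal complement is the $m$-dimensional space
$$S=\{X=X^T:\ v_a^TXv_a=\mu\operatorname{tr}X\text{ for all }a\}.$$
A unit vector $w$ extends the system exactly when $ww^T\in S$. Let $P$ be the Frobenius-orthogonal projection of the space of all $d\times d$ matrices onto $S$, and let $Q=1-P$. Note that $Q$ fixes every antisymmetric matrix.

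For a $g$-orthonormal basis $B_1,\dots,B_m$ of $S$, the *residual tensor* is
$$T=\sum_{i=1}^mB_i\otimes B_i .$$
Up to a constant factor, $T$ is the error second moment of the best linear estimate of $xx^T$ from the phaseless data $\langle v_a,x\rangle^2-\mu\|x\|^2$, for standard Gaussian $x$. The next result is essentially Lemma 3.1 of Djaljapayan et al. (2026). A proof is included in Appendix A.

**Lemma 1 (Residual identities).** *The tensor $T$ is symmetric in all four indices, and*
$$T(x,x,x,x)=\tfrac32(1-\mu)\|x\|^4-\sum_a\langle v_a,x\rangle^4\ \ge0.\tag{3}$$
*Moreover, $M=T(I)=\sum_iB_i^2\in S$. With $\kappa=1-\mu+\mu m$, we have $\|M\|^2=\kappa m$, $\ 1\le\kappa=\|T\|_{\rm op}\le K$, and*
$$T^2=(1-\mu)T+\mu\,M\otimes M,\qquad T=(1-\mu)P+\frac\mu\kappa\,M\otimes M.\tag{4}$$

We will use the symmetry of $T$ in the following form. For symmetric matrices $X_i$ and $A$,
$$T=\sum_{i,l}\Omega_{il}X_i\otimes X_l\quad\Longrightarrow\quad T(A)=\sum_{i,l}\Omega_{il}X_iAX_l.\tag{5}$$

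### 2.2 Approximate Multiplication

For $Z\in S$, define $L_Z:S\to S$ by $L_ZX=P(ZX)$. Since $\operatorname{tr}(XYZ)$ is symmetric in $X,Y,Z\in S$, the operator $L_Z$ is self-adjoint and $L_ZX=L_XZ$. Also, $\|L_Z\|_{\rm op}\le\|Z\|_{\rm op}$. The following lemma, proved in Appendix B, says that $S$ is close to a commutative algebra.

**Lemma 2 (Products).** *Let $\eta=2K/\sqrt d$, and let $(Z_i)$ be a Frobenius-orthonormal basis of $S$.*

1. *The linear map $X\otimes Y\mapsto Q(XY)$ on $S\otimes S$ has operator norm at most $\eta$.*
2. *Every unit $Z\in S$ satisfies $\|L_Z\|^2=\langle Z,TZ\rangle+\tilde O(1/d)$.*
3. *We have $\sum_{i,l}\|[L_{Z_i},L_{Z_l}]\|^2\lesssim1$.*

For arbitrary symmetric $X,Y$, write $XY=X(QY)+(QX)(PY)+(PX)(PY)$. Part 1 then gives
$$\|Q(XY)\|\le\|X\|_{\rm op}\|QY\|+\|QX\|\,\|Y\|+\eta\|X\|\,\|Y\|.\tag{6}$$

### 2.3 Almost Commuting Matrices

To find matrices of nearly rank one in $S$, we need an approximate form of simultaneous diagonalization. Its proof is in Appendix C.

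**Lemma 3 (A large linear combination).** *There are absolute constants $c_0,c_1>0$ with the following property. Let $A_1,\dots,A_r$ be real symmetric $h\times h$ matrices such that*
$$\sum_iA_i^2\preceq I,\qquad\sum_i\|A_i\|^2\ge(1-\theta)h,\qquad\sum_{i,l}\|[A_i,A_l]\|^2\le\theta h,$$
*where $\theta\le c_0/\log^4(2h)$. Then $\|\sum_ix_iA_i\|_{\rm op}\ge c_1$ for some unit vector $x\in\mathbb R^r$.*

**Remark 1.** The link between exact associativity and orthogonal decomposability of tensors is due to Boralevi et al. (2017). Decomposing a fourth-order tensor through the rank-one matrices in its range appears in De Lathauwer et al. (2007). Gaussian contractions are used in a similar way by Ma et al. (2016).

## 3. Completion of Equiangular Lines

### 3.1 Main Result

**Assumptions 1.** *The integer $q$ is odd, $d=q^2-2\ge d_0$, the unit vectors $v_1,\dots,v_n\in\mathbb R^d$ satisfy (1), and*
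$$\sum_{a=1}^nv_av_a^T\succeq\Big(\frac{d+1}2-d^{\,c}\Big)I.$$

**Theorem 1 (Completion).** *There are absolute constants $c>0$ and $d_0$ such that every system satisfying Assumptions 1 is contained in a system of $d(d+1)/2$ equiangular lines in $\mathbb R^d$.*

The completion is unique by Corollary 5.2 of Djaljapayan et al. (2026), which gives uniqueness for $q\ge11$ and $m<(q-1)(q^2-1)$.

Theorem 1 follows from four propositions, all stated under Assumptions 1 with $m\ge1$. In particular, $m\lesssim d$ and $n\ge d^2/3$.

### 3.2 Approximate Lines

Given unit vectors $w_1,\dots,w_N$, put
$$W_j=w_jw_j^T,\qquad X_j=PW_j,\qquad R_j=QW_j,\qquad\nu_j=\|R_j\|.$$
Let $\mathbf W,\mathbf X,\mathbf R$ be the linear maps that send the $j$th basis vector $e_j$ of $\mathbb R^N$ to $W_j,X_j,R_j$, and let $\Gamma=\mathbf X^T\mathbf X$. The next two results are proved in Appendices D and E.

**Proposition 1 (Approximate lines).** *There are $N<2m$ unit vectors $w_j$ with the following properties.*

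1. *We have $\nu_j\lesssim d^{-1/2}$ and $R_jw_j=\nu_j^2w_j$. For $i\neq j$, we have $|\langle w_i,w_j\rangle|\lesssim d^{-1/2}$.*
2. *Every entry of $\Gamma-I$ is $\tilde O(1/d)$, so $\|\Gamma-I\|\lesssim1$.*
3. *The operator norms of $\mathbf X$, $\mathbf W$, $\sum_jX_j^2$ and $\sum_jW_j$ are $\tilde O(1)$, and $\|\mathbf R\|_{\rm op}\lesssim d^{-1/2}$.*
4. *Every unit vector $x$ satisfies $|T(x,x,x,x)-\sum_j\langle w_j,x\rangle^4|\le d^{-1/10}$.*

**Proposition 2 (Spanning).** *These vectors satisfy $\mathbf X\mathbf X^T\succeq P/20$. Hence $\Gamma$ has $m$ eigenvalues that are at least $1/20$, and its other $N-m\lesssim1$ eigenvalues vanish.*

### 3.3 From Approximate to Exact Lines

By Proposition 2, we can write $T=\mathbf X\Omega\mathbf X^T$ with $\Omega=\mathbf X^+T(\mathbf X^+)^T$. Split $\Omega=\Lambda+\Omega_0$ into its diagonal and off-diagonal parts. The symmetry of $T$ yields a self-improving estimate, proved in Appendix F.

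**Proposition 3 (Contraction).** *We have $\|\Lambda-I\|\lesssim d^{-1/2}$ and*
$$\|\mathbf X\Omega_0\Gamma\|^2+\|\mathbf R\Lambda\Gamma\|^2\lesssim\frac1d\big(\|\Omega_0\|^2+\|\mathbf R\|^2\big).\tag{7}$$
*Furthermore,*
$$\|\mathbf R\|\lesssim d^{-1/2},\qquad\Big\|M-\sum_jW_j\Big\|\lesssim d^{-1/2}.\tag{8}$$

Inequality (7) says nothing about the kernel of $\Gamma$. We remove this kernel by rounding the inner products $q\langle v_a,w_j\rangle$ to $\pm1$. The details are in Appendix G.

**Proposition 4 (No surplus lines).** *We have $N=m$.*

*Proof of Theorem 1.* There is nothing to prove if $m=0$. Otherwise, Propositions 2 and 4 give $\Gamma\succeq I/20$, and Proposition 3 gives $\Lambda\succeq I/2$. The left side of (7) is therefore at least $(\|\Omega_0\|^2+\|\mathbf R\|^2)/8000$. For large $d$, this forces $\mathbf R=0$ and $\Omega_0=0$.

Since $\mathbf R=0$, every $W_j$ lies in $S$, so $\langle v_a,w_j\rangle^2=\mu$ for all $a,j$. Since $\Omega_0=0$,
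$$\sum_{j=1}^m\Lambda_{jj}W_j\otimes W_j=\sum_{i=1}^mB_i\otimes B_i.$$
The two bases $(\sqrt{\Lambda_{jj}}W_j)$ and $(B_i)$ of $S$ thus differ by an orthogonal matrix. Hence $g(W_i,W_j)=0$ for $i\ne j$, which means $\langle w_i,w_j\rangle^2=\mu$. The $v_a$ and $w_j$ together give $n+m=D$ equiangular lines. ∎

## 4. Consequences

**Corollary 1 (Gap in the lower frame bound).** *Let $q$ be odd and $d=q^2-2\ge d_0$. Among all systems satisfying (1), the largest lower frame bound is either equal to $(d+1)/2$ or less than $(d+1)/2-d^c$. The second case holds for infinitely many $d$.*

The first claim is Theorem 1. The second uses the theorem of Bannai et al. (2005) that no tight system exists for infinitely many odd $q$.

**Corollary 2 (Superlinear deficiency).** *Let $q$ be odd and $d=q^2-2$ be sufficiently large. Suppose that a system satisfying (1) has $n\ge D-d^{1+c/2}$ lines, and that the smallest eigenvalue of $\sum_av_av_a^T$ has multiplicity at least $d^{1-c}$. Then the system has a completion.*

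Indeed, Lemma 1 gives $\|M-(m/d)I\|^2=\kappa m-m^2/d\le m$. Hence $K\le m/d+\sqrt{m/d^{1-c}}\le d^c$.

**Remark 2.** Assumptions 1 describe the typical subsystem of a tight system. If lines are deleted from a tight system independently with equal probability, and $m_0$ are deleted on average, then the matrix Chernoff bound gives $K=O(m_0/d+\log d)$ with high probability.

## 5. Conclusions

We have shown that equiangular systems at the extremal angle can be completed with polynomially more than $d$ missing lines, provided their frame operator is close to that of a tight system. The linear barrier for symmetric tensors is passed by using the quadratic identity (4) and the integrality of the Gram matrix.

Three questions remain. First, one would like to replace the bound on $K$ by a bound on $m$ alone, which requires handling eigenvalues of $M$ as large as $\sqrt m$. Second, the best exponent $c$ is unknown. Third, we do not know a complex analogue, since Proposition 4 depends on real signs.

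## Appendix A. Proof of Lemma 1

For any $g$-orthonormal basis $(Y_l)$ of the symmetric matrices, $\sum_lY_l\otimes Y_l$ is the inverse of the operator that represents $g$. Since $\mu/(1-\mu d)=1/2$, this inverse is
$$A\mapsto(1-\mu)\big(A+\tfrac12(\operatorname{tr}A)I\big).$$
Its tensor is $\frac{1-\mu}2(\delta_{ab}\delta_{ce}+\delta_{ac}\delta_{be}+\delta_{ae}\delta_{bc})$. Subtracting $\sum_av_a^{\otimes4}$ gives $T$. This proves full symmetry, (3) and $T(I)=M$. By (5), $M=\sum_iB_i^2\succeq0$, and (2) gives $\operatorname{tr}M=m$.

Put $t_i=\operatorname{tr}B_i$. Then $M=\sum_it_iB_i$ and $\langle B_i,B_l\rangle=(1-\mu)\delta_{il}+\mu t_it_l$, which gives the first identity in (4). Applying it to $I$ yields $TM=\kappa M$ and $\|M\|^2=\kappa m$. Since $\|M\|^2\le Km$, we get $\kappa\le K$.

On $S\cap M^\perp$, the operator $T$ is invertible and satisfies $T^2=(1-\mu)T$. It therefore equals $1-\mu$ there, which gives the second identity in (4). ∎

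## Appendix B. Proof of Lemma 2

By symmetry of $T$ and (4),
$$\sum_{i,l}(B_iB_l)_{ab}(B_iB_l)_{ce}=\sum_{x,y}T_{acxy}T_{xybe}=(1-\mu)T_{abce}+\mu M_{ac}M_{be}.$$
Hence every $d\times d$ matrix $Z$ satisfies
$$\sum_{i,l}\langle Z,B_iB_l\rangle^2=(1-\mu)\langle Z,TZ\rangle+\mu\operatorname{tr}(Z^TMZM).\tag{9}$$
The last term lies between $0$ and $\mu K^2\|Z\|^2$.

**Part 1.** Let $Z\perp S$. Since $T\succeq(1-\mu)P$, identity (9) gives
$$\sum_{i,l}\langle Z,Z_iZ_l\rangle^2\le\frac{\mu K^2}{(1-\mu)^2}\|Z\|^2\le\eta^2\|Z\|^2.$$
This bounds the adjoint of the map in question.

**Part 2.** For unit $Z\in S$, the left side of (9) is $\operatorname{tr}(TL_ZTL_Z)$. By (4), it differs from $(1-\mu)^2\|L_Z\|^2$ by at most $2\mu\|L_ZM\|^2\le2\mu K^2$. The claim follows.

**Part 3.** Put $\mathcal E(X,Y;Z,W)=\langle Q(XY),Q(ZW)\rangle$. As a matrix on $S\otimes S$, it has rank at most $d^2$ and operator norm at most $\eta^2$. Thus $\|\mathcal E\|\le d\eta^2\lesssim1$.

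For $A,B,X,Y\in S$,
$$\langle Y,L_AL_BX\rangle=\langle AB,YX\rangle-\mathcal E(A,Y;B,X).$$
Since $AB-BA$ is antisymmetric, $\langle AB-BA,YX\rangle=\mathcal E(A,B;Y,X)-\mathcal E(B,A;Y,X)$. So the tensor $\langle Y,[L_A,L_B]X\rangle$ is a signed sum of four copies of $\mathcal E$ with permuted arguments. Its Frobenius norm is at most $4\|\mathcal E\|$. ∎

## Appendix C. Proof of Lemma 3

Let $p=\lceil200\log(2h)\rceil$ and $\sigma=\max_{\|x\|=1}\|\sum_ix_iA_i\|_{\rm op}$. Consider the array of matrices $\Theta=(A_{i_1}\cdots A_{i_p})_{i_1,\dots,i_p}$ with the Euclidean norm.

**The array is almost symmetric.** The map $\mathcal C(X)=\sum_iA_iXA_i$ is self-adjoint and positive, and $0\preceq\mathcal C^j(I)\preceq I$. Therefore
$$\operatorname{tr}\mathcal C^j(I)-\operatorname{tr}\mathcal C^{j+1}(I)=\langle\mathcal C^j(I),I-\mathcal C(I)\rangle\le\theta h,$$
and $\|\Theta\|^2=\operatorname{tr}\mathcal C^p(I)\ge(1-p\theta)h$.

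For any matrix $Y$, both $\sum_i\|A_iY\|^2$ and $\sum_i\|YA_i\|^2$ are at most $\|Y\|^2$. Exchanging two adjacent indices thus changes $\Theta$ by at most $\sqrt{\theta h}$. Permutations of the indices act isometrically, and each is a product of at most $p^2$ adjacent exchanges. If $c_0$ is small, the symmetrization $\bar\Theta$ satisfies
$$\|\bar\Theta\|\ge\big(\sqrt{1-p\theta}-p^2\sqrt\theta\big)\sqrt h\ge\sqrt h/2.$$

**Gaussian moments.** Let $G=\sum_i\zeta_iA_i$ with independent standard complex Gaussians $\zeta_i$. Wick's formula gives $\mathbb E\|G^p\|^2=p!\,\|\bar\Theta\|^2$. Since $\|G^p\|^2\le h\|G\|_{\rm op}^{2p}$,
$$\big(\mathbb E\|G\|_{\rm op}^{2p}\big)^{1/2p}\ge(p!/4)^{1/2p}\ge0.3\sqrt p.$$

For the same series with real standard Gaussian coefficients, the expected operator norm is at most $\sqrt{2\log(2h)}$ (Tropp, 2015, Theorem 4.1.1). That norm is a $\sigma$-Lipschitz function of the coefficients. Gaussian concentration, applied to the real and imaginary parts of $G$, gives
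$$\big(\mathbb E\|G\|_{\rm op}^{2p}\big)^{1/2p}\le2\sqrt{\log(2h)}+C\sigma\sqrt p\le(0.15+C\sigma)\sqrt p$$
with $C$ absolute. Hence $\sigma\ge0.15/C$. ∎

## Appendix D. Proof of Proposition 1

For a unit vector $x$, write $\nu(x)=\|Q(xx^T)\|$.

**Extracting an eigenvector.** Let $Y$ be symmetric with $Yx=x$, and suppose its eigenvalues on $x^\perp$ lie in $[-1,1/2]$. We claim that
$$\nu(x)\le2\log d\,\big(\|QY\|\,\|Y\|+\eta\|Y\|^2\big).\tag{10}$$
Put $Y_p=((I+Y)/2)^pY$. Then $\|Y_p\|\le\|Y\|$ and $\|Y_p-xx^T\|\le(3/4)^p\|Y\|$. By (6),
$$\|QY_{p+1}\|\le\|QY_p\|+\tfrac12\big(\|QY\|\,\|Y\|+\eta\|Y\|^2\big).$$
Take $p=\lceil2\log d\rceil$, so that $(3/4)^p\le\eta$. Since $\|Y\|\ge1$, this gives (10).

**Candidates.** Call a unit vector $w$ a *candidate* if $\nu(w)\le3\eta\log d$.

Suppose $\nu(x)\le1/10$. Then $X=P(xx^T)$ has top eigenvalue $\lambda\ge0.9$, and its other eigenvalues lie in $[-0.1,0.1]$. By (10) with $Y=X/\lambda$, its top eigenvector $w$ is a candidate. Since $ww^T$ is the rank-one projector closest to $X$,
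$$\|ww^T-xx^T\|\le2\nu(x).\tag{11}$$

Now let $w,w'$ be candidates and $\gamma=\langle w,w'\rangle$. The antisymmetric part of $ww^Tw'w'^T$ has norm $|\gamma|\sqrt{(1-\gamma^2)/2}$, which is $\tilde O(d^{-1/2})$ by (6). Thus either $|\gamma|\lesssim d^{-1/2}$ or $\|ww^T-w'w'^T\|\lesssim d^{-1/2}$.

It follows that $|\gamma|>1/2$ is an equivalence relation on candidates, with finitely many classes, each compact. Let $w_j$ minimize $\nu$ on the $j$th class. Any nearby unit vector with smaller $\nu$ would belong to the same class, so $w_j$ is a local minimizer of $\nu^2$ on the sphere. Hence $R_jw_j$ is parallel to $w_j$, with coefficient $w_j^TR_jw_j=\nu_j^2$. This proves part 1.

**The Gram matrix.** We have
$$\Gamma_{ij}=\langle w_i,w_j\rangle^2-\langle R_i,R_j\rangle=\delta_{ij}+\tilde O(1/d).$$
If $N\ge2m$, a principal submatrix of order $2m$ has at least $m$ zero eigenvalues. Its squared distance from the identity then gives $m\lesssim m^2/d^2\lesssim m/d$, which is false. So $N<2m\lesssim d$, and part 2 follows.

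**Operator norms.** Part 2 gives $\|\mathbf X\|_{\rm op}\lesssim1$. By part 1, $X_j^2=(1-2\nu_j^2)W_j+R_j^2$, so
$$(1-2\nu_j^2)R_j=Q(X_j^2)-Q(R_j^2).$$
For a unit vector $b\in\mathbb R^N$, Lemma 2 gives
$$\Big\|\sum_jb_jQ(X_j^2)\Big\|\le\eta\,\big(b^T(\Gamma\odot\Gamma)b\big)^{1/2}\lesssim d^{-1/2}.$$
Also, $\|\sum_jb_jR_j^2\|\le\sqrt N\max_j\nu_j^2\lesssim d^{-1/2}$. Hence $\|\mathbf R\|_{\rm op}\lesssim d^{-1/2}$ and $\|\mathbf W\|_{\rm op}\lesssim1$.

Next, $\mathbf X\mathbf X^T\preceq\tilde O(1)\,T$. Evaluate both quadratic forms at $yx^T$, with $x$ a unit vector, and sum over $y$ in an orthonormal basis. This gives
$$\sum_j\|X_jx\|^2\lesssim\sum_i\|B_ix\|^2=x^TMx\le K.$$
Finally, $\sum_j\langle w_j,x\rangle^2\le2\sum_j\|X_jx\|^2+2\sum_j\nu_j^2\lesssim1$. This proves part 3.

**The remaining quartic.** Let $\Delta=T-\sum_jw_j^{\otimes4}$, so $\|\Delta\|_{\rm op}\lesssim1$. By (4) and part 1,
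$$\langle W_j,TW_j\rangle=1+\tilde O(1/d),\qquad\langle W_j,\Delta W_j\rangle=\tilde O(1/d).\tag{12}$$
Let $x$ maximize $|\Delta(x,x,x,x)|$ on the sphere, and put $f=\Delta(x,x,x,x)$. Suppose $|f|>d^{-1/10}$, and set $Y=\Delta(xx^T)/f$.

The first- and second-order conditions at $x$ give $Yx=x$ and $y^TYy\le1/3$ for unit $y\perp x$. Write $\phi(u)=\Delta(u,u,u,u)/f$, so that $|\phi(u)|\le\|u\|^4$. Then
$$12\,y^TYy=\phi(x+y)+\phi(x-y)-2\phi(x)-2\phi(y)\ge-12.$$
Thus (10) applies to $Y$. We have $\|Y\|\lesssim1/|f|$ and
$$\|QY\|=\frac1{|f|}\Big\|\sum_j\langle w_j,x\rangle^2R_j\Big\|\lesssim\frac{d^{-1/2}}{|f|},$$
so $\nu(x)\lesssim d^{-3/10}$. By (11), $xx^T$ is within $\tilde O(d^{-3/10})$ of the projector of a candidate, and hence of some $W_j$. Then (12) gives $|f|\lesssim d^{-3/10}$, a contradiction. This proves part 4. ∎

## Appendix E. Proof of Proposition 2

Regard $F=\mathbf X\mathbf X^T$ as an operator on $S$. Let $S'$ be its spectral subspace for eigenvalues at most $1/2$, with projection $P'$. The nonzero eigenvalues of $F$ are those of $\Gamma$, and $\|\Gamma-I\|\lesssim1$. Hence $\operatorname{tr}(FP')\lesssim1$. Also,
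$$\|P'X_j\|\le2\|(F-1)X_j\|=2\|\mathbf X(\Gamma-I)e_j\|\lesssim d^{-1/2}.\tag{13}$$

For a unit $Z\in S$, write $Zw_j=\alpha_jw_j+y_j$ with $y_j\perp w_j$ and $\alpha_j=\langle Z,X_j\rangle$. The antisymmetric part of $ZW_j$ has norm $\|y_j\|/\sqrt2$. So (6) gives $\|y_j\|\lesssim d^{-1/2}$.

**Elements of $S'$ have small operator norm.** Let $Z\in S'$ be a unit matrix. By (13), $\|Zw_j\|\lesssim d^{-1/2}$ for all $j$. Let $x$ be a unit eigenvector whose eigenvalue has modulus $\sigma=\|Z\|_{\rm op}$. Then $\sigma|\langle x,w_j\rangle|\lesssim d^{-1/2}$, while
$$T(x,x,x,x)\ge(1-\mu)\langle Z,xx^T\rangle^2=(1-\mu)\sigma^2.$$
Part 4 of Proposition 1 gives $(1-\mu)\sigma^2\le d^{-1/10}+\tilde O(d^{-1}\sigma^{-4})$. Therefore
$$\|L_Z\|_{\rm op}\le\|Z\|_{\rm op}\le2d^{-1/20}\qquad(Z\in S',\ \|Z\|=1).\tag{14}$$

**$S'$ is almost closed under multiplication.** For a unit $Z\in S$,
$$L_ZX_j=\alpha_jX_j+P(y_jw_j^T)-P(ZR_j).$$
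By the symmetry of $T$, identity (4) and $y_j\perp w_j$,
$$(1-\mu)\|P(y_jw_j^T)\|^2\le y_j^T\,T(W_j)\,y_j\le(\nu_j+\mu K^2)\|y_j\|^2\lesssim d^{-3/2}.$$
For $Y\in S$ we have $\langle Y,ZR_j\rangle=\langle Q(ZY),R_j\rangle$, so $\|P(ZR_j)\|\le\eta\nu_j\lesssim1/d$. Summing over $j$ gives
$$\operatorname{tr}(L_ZFL_Z)=\sum_j\|L_ZX_j\|^2\le2\langle Z,FZ\rangle+\tilde O(d^{-1/2}).$$
Since $F\succeq(P-P')/2$,
$$\|L_Z(P-P')\|^2\le4\langle Z,FZ\rangle+\tilde O(d^{-1/2}).\tag{15}$$

**A small eigenvalue makes $S'$ large.** Suppose $F$ has a unit eigenvector $Z$ with eigenvalue below $1/20$. By Lemma 2 and (15),
$$\|P'L_ZP'\|^2\ge\|L_Z\|^2-2\|L_Z(P-P')\|^2\ge1/2.$$
Together with (14), this gives $\dim S'\ge d^{1/10}/8$.

**A large $S'$ is impossible.** Let $\Pi$ be the projection onto $S''=S'\cap M^\perp$, and let $Z_1,\dots,Z_h$ be an orthonormal basis of $S''$. Then $d^{1/10}/9\le h\le d^2$. Put $L_i=L_{Z_i}$ and $A_i=\Pi L_i\Pi$. For $Y\in S$,
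$$\sum_i\|L_iY\|^2=\sum_i\|L_YZ_i\|^2\le\|L_Y\|^2.\tag{16}$$
By Lemma 2, the right side is $\tilde O(\|Y\|^2)$. For $Y\in S''$ it is at most $(1+\tilde O(1/d))\|Y\|^2$, by (4). Hence $\sum_iA_i^2\preceq(1+\tilde O(1/d))\Pi$.

The projection $P'-\Pi$ has rank at most one. So (15), (16) and $\operatorname{tr}(FP')\lesssim1$ give
$$\beta:=\sum_i\|L_i(P-\Pi)\|^2\lesssim1+hd^{-1/2}\lesssim hd^{-1/10}.$$
Consequently, $\sum_i\|A_i\|^2\ge\sum_i\|L_i\|^2-2\beta\ge(1-\tilde O(d^{-1/10}))h$. Moreover,
$$[A_i,A_l]=\Pi[L_i,L_l]\Pi-\Pi L_i(P-\Pi)L_l\Pi+\Pi L_l(P-\Pi)L_i\Pi.$$
Part 3 of Lemma 2 and (16) now give $\sum_{i,l}\|[A_i,A_l]\|^2\lesssim1+\beta\lesssim hd^{-1/10}$.

After rescaling by a factor $1-\tilde O(1/d)$, the $A_i$ satisfy Lemma 3 on $S''$ with $\theta=d^{-1/20}$. Its conclusion contradicts (14). Hence $F\succeq P/20$.

Finally, $\Gamma$ has exactly $N-m$ zero eigenvalues, so $N-m\le\|\Gamma-I\|^2\lesssim1$. ∎

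## Appendix F. Proof of Proposition 3

**The coefficient matrix.** By (4), $\|T-P\|\le\mu\sqrt m+\mu m\lesssim1$. Proposition 2 gives $\|\mathbf X^+\|_{\rm op}^2\le20$ and $\|\Gamma^+-I\|\le20\|\Gamma-I\|$. Since $\Omega=\Gamma^++\mathbf X^+(T-P)(\mathbf X^+)^T$, we obtain $\|\Omega-I\|\lesssim1$.

By (12), $(\Gamma\Omega\Gamma)_{jj}=\langle X_j,TX_j\rangle=1+\tilde O(1/d)$. Also $(\Gamma^2)_{jj}=1+\tilde O(1/d)$ and $\|\Gamma e_j-e_j\|\lesssim d^{-1/2}$. Expanding $(\Gamma(\Omega-I)\Gamma)_{jj}$ therefore gives
$$|\Lambda_{jj}-1|\lesssim d^{-1}+d^{-1/2}\|(\Omega-I)e_j\|.$$
Hence $\|\Lambda-I\|\lesssim d^{-1/2}$.

**Using the symmetry of $T$.** Fix $j$. Let $G_j$ and $H_j$ be the $d\times N$ matrices whose $i$th columns are $W_iw_j$ and $R_iw_j$. By (5),
$$T(W_j)=(G_j-H_j)\,\Omega\,(G_j-H_j)^T.$$
Proposition 1 gives
$$\|G_j-w_je_j^T\|_{\rm op}\lesssim d^{-1/2},\qquad\|H_j\|_{\rm op}\le\|\mathbf R\|_{\rm op}\lesssim d^{-1/2},\qquad H_je_j=\nu_j^2w_j,$$
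as well as
$$\sum_j\|H_j\|^2=\sum_i\operatorname{tr}\Big(R_i\Big(\sum_jW_j\Big)R_i\Big)\lesssim\|\mathbf R\|^2.$$
For the diagonal part of $\Omega$, these bounds yield
$$\big\|(G_j-H_j)\Lambda(G_j-H_j)^T-G_j\Lambda G_j^T\big\|\lesssim d^{-1/2}\big(\nu_j+\|H_j\|\big).$$
For the off-diagonal part we use $e_j^T\Omega_0e_j=0$ and obtain
$$\big\|(G_j-H_j)\Omega_0(G_j-H_j)^T\big\|\lesssim d^{-1/2}\|\Omega_0e_j\|+d^{-1}\|\Omega_0\|.$$
Now $G_j\Lambda G_j^T=\sum_i\Lambda_{ii}\langle w_i,w_j\rangle^2W_i=\mathbf W\Lambda\mathbf W^T\mathbf We_j$. Squaring and summing over $j$ gives
$$\|T\mathbf W-\mathbf W\Lambda\mathbf W^T\mathbf W\|^2\lesssim d^{-1}\big(\|\Omega_0\|^2+\|\mathbf R\|^2\big).$$

We have $T\mathbf W=\mathbf X\Omega\Gamma$ and $\mathbf W^T\mathbf W=\Gamma+\mathbf R^T\mathbf R$, where $\|\mathbf R^T\mathbf R\|^2\lesssim d^{-1}\|\mathbf R\|^2$. So the same bound holds for
$$\mathbf X\Omega\Gamma-(\mathbf X+\mathbf R)\Lambda\Gamma=\mathbf X\Omega_0\Gamma-\mathbf R\Lambda\Gamma.$$
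The two terms on the right have orthogonal ranges. This proves (7).

**The bounds in (8).** Both $\|\Omega_0\|$ and $\|\mathbf R\|$ are $\tilde O(1)$, so the right side of (7) is $\tilde O(1/d)$. Splitting $\mathbb R^N$ into the range and the kernel of $\Gamma$ gives
$$\|\mathbf R\Lambda\|^2\le400\|\mathbf R\Lambda\Gamma\|^2+(N-m)\|\mathbf R\Lambda\|_{\rm op}^2\lesssim1/d.$$
This is the first bound.

For the second, (5) gives $M=\sum_{i,l}\Omega_{il}X_iX_l$. With $\tilde R_i=\sum_l\Omega_{il}R_l$, this becomes
$$M=\sum_{i,l}\Omega_{il}W_iW_l-\sum_iW_i\tilde R_i-\sum_i\tilde R_iX_i.$$
Here $\sum_i\|\tilde R_i\|^2=\|\mathbf R\Omega\|^2\lesssim1/d$. The inequality $\|\sum_iA_iY_i\|^2\le\|\sum_iA_iA_i^T\|_{\rm op}\sum_i\|Y_i\|^2$ and part 3 of Proposition 1 show that the last two sums have norm $\tilde O(d^{-1/2})$.

Let $U=[w_1,\dots,w_N]$, so that $UU^T=\sum_jW_j$ and $\|U\|_{\rm op}\lesssim1$. The first sum equals $U(\Omega\odot U^TU)U^T$, and
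$$\|\Omega\odot U^TU-I\|\lesssim\|\Lambda-I\|+d^{-1/2}\|\Omega_0\|\lesssim d^{-1/2}.$$
Hence $\|M-UU^T\|\lesssim d^{-1/2}$. ∎

## Appendix G. Proof of Proposition 4

Let $z_a=qv_a$ and $U=[w_1,\dots,w_N]$. Let $s_a\in\{\pm1\}^N$ be a sign vector nearest to $U^Tz_a$, and put $r_a=s_a-U^Tz_a$.

**An integer matrix.** Define the $n\times n$ matrix
$$E_{ab}=\langle s_a,s_b\rangle-z_a^TMz_b.$$
Its rank is at most $N+d$. Its entries are integers, because $q$ is odd and
$$z_a^TMz_b=\frac{q^2-1}2\langle z_a,z_b\rangle-\sum_{l=1}^n\langle z_a,v_l\rangle\langle z_b,v_l\rangle.$$
Since $M\in S$, we have $z_a^TMz_a=\operatorname{tr}M=m$. Thus $E_{aa}=N-m$ for all $a$.

**The rounding errors are small.** Since $X_j\in S$,
$$\langle z_a,w_j\rangle^2-1=(q^2-1)\,g(v_av_a^T,R_j).$$
Also, $\big||t|-1\big|\le|t^2-1|$ for real $t$. Bessel's inequality for $g$ and (8) now give
$$\sum_a\|r_a\|^2\le q^4\|\mathbf R\|^2\lesssim d.$$
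Put $\xi_a=Ur_a+\frac12(UU^T-M)z_a$. Then
$$E_{ab}=\langle\xi_a,z_b\rangle+\langle z_a,\xi_b\rangle+\langle r_a,r_b\rangle.\tag{17}$$
Since $\sum_az_az_a^T\preceq q^4I$, the bounds in (8) give $\sum_a\|\xi_a\|^2\lesssim d$. By Markov's inequality, there is a set $\mathcal A$ of at least $n/2\ge d^2/6$ indices on which $\|r_a\|^2+\|\xi_a\|^2\lesssim1/d$.

**Most entries vanish.** Let $a,b\in\mathcal A$ be distinct with $E_{ab}\ne0$. Then $|E_{ab}|\ge1$, so (17) forces $|\langle\xi_a,z_b\rangle|\ge1/3$ or $|\langle\xi_b,z_a\rangle|\ge1/3$. On the other hand, (3) gives
$$\sum_b\langle\xi_a,z_b\rangle^4\le\tfrac32q^4\|\xi_a\|^4\lesssim1\qquad(a\in\mathcal A).$$
The graph on $\mathcal A$ whose edges are the pairs with $E_{ab}\ne0$ therefore has average degree $\tilde O(1)$. By Turán's theorem, it has an independent set of size at least $d^{3/2}>N+d$.

On this set, $E$ equals $(N-m)$ times the identity matrix. Since $\operatorname{rank}E\le N+d$, we conclude that $N=m$. ∎
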